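\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\p{\mathbf{p}}

\title[Homothetic trajectories in refraction billiards]{Stability of Homothetic Trajectories in Refraction Billiards via First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a particle attracted by a Keplerian centre inside a planar domain and by a harmonic force outside it, and refracted by Snell's law at the boundary. De Blasi and Terracini proved that the linear stability of a homothetic collision orbit is decided by the sign of an explicit product $ABCD$. We give a short, self-contained proof, which needs no variational principle, no regularising variables and no linearised differential equation. Each arc is labelled by its axis and its angular momentum, and $A,B,C,D$ turn out to be, up to normalisation, the four entries of the matrix by which one refraction acts on the labels. In the elliptic case the same matrix yields brake orbits of period two at large inner energy, for every positive eccentricity and every central mass.
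\end{abstract}

\maketitle

\section{Introduction and description of the problem}\label{sec:intro}

The Kepler problem and the isotropic harmonic oscillator have a feature which other central forces lack: their orbits are conics, and the direction of the axis is a constant of motion. In this paper we use this fact to study a system in which the two forces act in complementary regions of the plane.

The system is the refraction billiard of De Blasi and Terracini \cite{DT}, inspired by a model of an elliptical galaxy with a central mass \cite{DEK}. Its invariant curves were studied in \cite{DT2}, and its chaotic behaviour at high inner energy in \cite{BDT}. Reflective and three-dimensional versions are treated in \cite{BCD,DB}.

Let $\Omega\subset\mathbb R^2\simeq\mathbb C$ be a bounded domain which contains the origin and whose boundary is a regular closed curve of class $C^2$. Set
\begin{equation}\label{potential}
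V(z)=\begin{cases}
V_I(z)=\E+h+\dfrac{\mu}{|z|} &\text{if } z\in\Omega,\\[6pt]
V_E(z)=\E-\dfrac{\omega^2}{2}|z|^2 &\text{if } z\notin\Omega,
\end{cases}
\end{equation}
where $\E$, $\mu$, $\omega$ and $\E+h$ are positive, and suppose that $V_E>0$ on $\partial\Omega$. The motion is defined by three rules.
\begin{itemize}
\item Away from $\partial\Omega$ and the origin, $z''=\nabla V(z)$ and $\frac12|z'|^2=V(z)$.
\item Across $\partial\Omega$, the tangential component of the velocity is preserved and the normal one keeps its sign (Snell's law).
\item After a collision with the origin, the particle goes back along the ray on which it arrived. This is the continuation given by the Levi-Civita regularisation \cite{LC}.
\end{itemize}
The \emph{first return map} $F$ sends the position and velocity with which the particle leaves $\Omega$ to those with which it leaves $\Omega$ the next time.

Let $\p\in\partial\Omega$ be such that
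\begin{equation}\label{homcond}
\begin{aligned}
&(i)&&\p\text{ is orthogonal to }\partial\Omega\text{ at }\p,\\
&(ii)&&\text{the ray }\{t\p : t\ge0\}\text{ meets }\partial\Omega\text{ only at }\p.
\end{aligned}
\end{equation}
Then the ray carries a periodic collision orbit $\bar z_p$, called \emph{homothetic}, which gives a fixed point of $F$. As in \cite{DT}, we call $\bar z_p$ \emph{linearly stable} if this point is a centre, that is, if the eigenvalues of $DF$ there are non-real and of modulus one. We call it \emph{linearly unstable} if the point is a saddle. Our aim is a new proof of the main result of \cite{DT}, Theorem 1.1 there.

\begin{thm}[De Blasi--Terracini]\label{thm:main}
Let $\p$ satisfy \eqref{homcond}, and let $k$ be the curvature of $\partial\Omega$ at $\p$, counted positive for a disc. Put
\[
r=|\p|,\quad n_E=\sqrt{V_E(\p)},\quad n_I=\sqrt{V_I(\p)},\quad \chi=(rk-1)(n_I-n_E),
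\]
\[
A=\frac{16\chi}{\E^2\mu^2},\quad B=\E-n_E\chi,\quad C=2rn_IB-\mu n_E,\quad D=\mu+2rn_I\chi .
\]
Then $F$ is well defined and of class $C^1$ near the homothetic fixed point. At this point $\det DF=1$, and the characteristic polynomial of $DF$ has discriminant $\Delta=ABCD$. Consequently:
\begin{itemize}
\item if $\Delta>0$, then $\bar z_p$ is linearly unstable;
\item if $\Delta<0$, then $\bar z_p$ is linearly stable.
\end{itemize}
\end{thm}

The proof in \cite{DT} takes the Jacobi lengths of the inner and outer arcs as generating functions. Their second derivatives are found by solving boundary value problems for the linearised equations, in Levi-Civita variables for the inner arc. The matrix $DF$ is then extracted from an implicit system of three equations, and the factorisation of $\Delta$ is the outcome of a final computation. The spatial extension \cite{DB} follows the same scheme, and we know of no other proof.

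We label each arc by the direction of its axis and by its angular momentum. Labels do not change along an arc, even through a collision, so only the refraction has to be linearised. Its matrix is a product of three shears, and the entries of this product are $A,B,C,D$ up to normalisation. Time reversal then gives the theorem. The inverse function theorem is the only tool from analysis that we use. The argument also gives a shorter form of the criterion and describes the case $\Delta=0$.

\begin{cor}\label{cor:trace}
The homothetic fixed point is a centre if and only if $0<BD<\E\mu$. If $\Delta=0$, then $DF$ is the identity when $A=C=0$, and is conjugate to a nontrivial Jordan block otherwise.
\end{cor}

The second theorem of \cite{DT} concerns \emph{free-fall brake orbits of period two}. These consist of two radial outer arcs on different rays, joined by an inner arc which is run back and forth. Theorem 1.4 of \cite{DT} provides two of them in an ellipse of eccentricity $0<e<1/\sqrt2$, when $\mu$ and then $h$ are large. One entry of the refraction matrix gives the same conclusion with no restriction on $e$ or $\mu$.

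\begin{thm}\label{thm:brake}
Let $\partial\Omega$ be the ellipse $x^2+y^2/b^2=1$, with $b=\sqrt{1-e^2}$ and $0<e<1$. Let $2\E>\omega^2$ and $h\geq0$, and compute $n_E,n_I$ at $\p=ib$. If
\begin{equation}\label{brakecond}
\mu<2be^2n_I(n_I-n_E)\qquad\text{and}\qquad \mu\le 2b^2n_I^2,
\end{equation}
then there are at least two non-homothetic free-fall brake orbits of period two. In particular, this is so for all large $h$ once $\E,\omega,e,\mu$ are fixed.
\end{thm}

The ingredients of our argument are known. The first integrals are the Laplace--Runge--Lenz vector and its analogue for the oscillator \cite{Fr}. Describing consecutive arcs by such data is customary for integrable Kepler and Hooke billiards, see \cite{JZ}. For a circular interface, the angles swept by the two arcs were computed in \cite{DT2}, and two of our three shears are the linearisations of their halves. Products of transfer matrices are used for billiards with a potential in \cite{Du} and for optical resonators in \cite{KL}; the inequality in Corollary \ref{cor:trace} has the form of the resonator condition $0<g_1g_2<1$. The factorisation of the monodromy of a reversible orbit through half a period is standard, see for instance \cite[\S3]{PW}. What we add is the remark that the labels are local coordinates at the homothetic orbit, and that in these coordinates the half-period map is a single refraction.

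The paper is arranged as follows. In \S\ref{sec:prelim} we introduce the labels and the coordinates on the interface. In \S\ref{sec:arcs} we show that arcs starting near $\p$ end near $\p$, and in \S\ref{sec:return} we compute the return map. Theorem \ref{thm:main} and its corollary are proved in \S\ref{sec:stability}, and Theorem \ref{thm:brake} in \S\ref{sec:ellipse}.

\section{Preliminaries: first integrals and Snell's law}\label{sec:prelim}

\subsection{The label of an arc}
Write position and velocity as
\[
z=|z|e^{i\theta},\qquad v=z'=\Big(u+\frac{i\ell}{|z|}\Big)e^{i\theta},
\]
so that $u$ is the radial velocity and $\ell$ is the angular momentum. The latter is constant on each arc. On outer and inner arcs respectively, consider the complex numbers
\begin{align}
K_E&=\tfrac12(v^2+\omega^2z^2)=\Big(\E-\frac{\ell^2}{|z|^2}+\frac{iu\ell}{|z|}\Big)e^{2i\theta},\label{KE}\\
K_I&=\mu e^{i\theta}+i\ell v=\Big(\mu-\frac{\ell^2}{|z|}+iu\ell\Big)e^{i\theta},\label{KI}
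\end{align}
where in \eqref{KE} we used $|v|^2=2V_E(z)$. Both are constant, since
\[
K_E'=v\,(v'+\omega^2z)=0,\qquad
K_I'=i\ell\Big(\frac{\mu e^{i\theta}}{|z|^2}+v'\Big)=0 .
\]
On a collision arc $\ell=0$ and $K_I=\mu e^{i\theta}$, so $K_I$ is also unchanged by the collision.

Let $\delta=\operatorname{dist}(0,\partial\Omega)$. In the region $|z|\ge\delta$, which contains $\partial\Omega$ and all outer arcs, the speed is bounded. For small $\ell$, the brackets on the right of \eqref{KE} and \eqref{KI} therefore have positive real part in this region. Using the principal argument, we set
\begin{equation}\label{psi}
\begin{aligned}
\psi_E&=\theta+\tfrac12\arg\Big(\E-\frac{\ell^2}{|z|^2}+\frac{iu\ell}{|z|}\Big),\\
\psi_I&=\theta+\arg\Big(\mu-\frac{\ell^2}{|z|}+iu\ell\Big).
\end{aligned}
\end{equation}
These angles give the direction of the axis of the conic. We call $(\psi_E,\ell)$, or $(\psi_I,\ell)$, the \emph{label} of the arc. Throughout, $J$ denotes the matrix $\operatorname{diag}(1,-1)$.

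\begin{lemma}\label{lem:label}
Let $\ell$ be small. The label of an arc has the same value at both endpoints, angles being taken modulo $2\pi$. At the endpoints $\psi=\theta+O(\ell)$, uniformly. Time reversal acts on labels as $J$.
\end{lemma}

\begin{proof}
We have $\psi_I=\arg K_I$ and $2\psi_E=\arg K_E$ modulo $2\pi$. As $\psi_E$ varies continuously along an outer arc, it is constant there. The estimate is read off from \eqref{psi}. Time reversal changes the signs of $u$ and $\ell$, which leaves \eqref{psi} unchanged.
\end{proof}

\subsection{Coordinates on the interface}
Rotate the plane so that $\p=r>0$. By (\ref{homcond}$i$), near $\p$ the boundary is a polar graph $\gamma(\theta)=\rho(\theta)e^{i\theta}$ of class $C^2$. Denoting $d/d\theta$ by a dot, we have
\begin{equation}\label{rho}
\rho(0)=r,\qquad \dot\rho(0)=0,\qquad \ddot\rho(0)=r(1-rk),
\end{equation}
the last identity being the formula for the curvature in polar coordinates. By (\ref{homcond}$ii$), the domain lies on the side of the graph which faces the origin. By (\ref{homcond}$ii$) and compactness, a point of $\partial\Omega$ tends to $\p$ when its polar angle tends to $0$.

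We call a crossing of $\partial\Omega$ an \emph{entrance} or an \emph{exit}, according to its direction. For a crossing at $\gamma(\theta)$, Snell's law says that the scalar product
\begin{equation}\label{eta}
\eta=v\cdot\dot\gamma(\theta)=\ell+\dot\rho(\theta)\,u
\end{equation}
is the same on the two sides. The normal components of the outer and inner velocities have moduli
\[
\sqrt{2V_E(\gamma)-\eta^2/|\dot\gamma|^2}\qquad\text{and}\qquad\sqrt{2V_I(\gamma)-\eta^2/|\dot\gamma|^2},
\]
which are positive for small $(\theta,\eta)$. Hence each small pair $(\theta,\eta)$ determines one entrance and one exit, both transversal, and their outer and inner velocities are $C^1$ functions of $(\theta,\eta)$. Time reversal turns the exit $x=(\theta,\eta)$ into the entrance $Jx$. We write $F$ in these coordinates, in which the homothetic fixed point is the origin.

\section{Local existence of the arcs: a conservation argument}\label{sec:arcs}

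\begin{lemma}\label{lem:arcs}
For small $(\theta,\eta)$, the outer arc starting at the exit $(\theta,\eta)$ ends at an entrance, and the inner arc starting at the entrance $(\theta,\eta)$ ends at an exit. In both cases the coordinates of the final crossing tend to $0$ with $(\theta,\eta)$.
\end{lemma}

\begin{proof}
Each arc reaches $\partial\Omega$ again. For the inner arc, this is because Kepler motions of positive energy are unbounded. For the outer arc, it is because the harmonic motion is periodic and, if continued backwards from the exit, enters $\Omega$.

Let $(\theta,\eta)\to0$. Then $\ell\to0$ by \eqref{eta}. By Lemma \ref{lem:label}, the polar angle of the final point is $\theta+O(\ell)$, so the final point tends to $\p$. The quantity $\ell+\dot\rho\,u$ at that point then tends to $0$ as well. In particular the arc arrives transversally and is refracted.
\end{proof}

\section{The local first return map}\label{sec:return}

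Let $\Lambda_E(\theta,\eta)=(\psi_E,\ell_E)$ and $\Lambda_I(\theta,\eta)=(\psi_I,\ell_I)$ be the labels computed from the outer and the inner velocity at the entrance $(\theta,\eta)$. These maps are $C^1$ near the origin and fix it.

\begin{lemma}\label{lem:N}
The maps $\Lambda_E$ and $\Lambda_I$ are local $C^1$ diffeomorphisms at the origin. The differential at the origin of the refraction map $G=\Lambda_I\circ\Lambda_E^{-1}$ has determinant $1$ and equals
\begin{equation}\label{N}
N=\begin{pmatrix}
\dfrac{D}{\mu} & -\dfrac{C}{\sqrt2\,r\E\mu}\\[12pt]
-\sqrt2\,r\chi & \dfrac{B}{\E}
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
At the origin $\ell_E=\ell_I=0$, while $u=-\sqrt2\,n_E$ outside and $u=-\sqrt2\,n_I$ inside. Differentiating \eqref{eta} and \eqref{psi} there, and using \eqref{rho}, we get
\begin{align*}
d\ell_E&=d\eta-\sqrt2\,n_E\,r(rk-1)\,d\theta, & d\psi_E&=d\theta-\frac{n_E}{\sqrt2\,r\E}\,d\ell_E,\\
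d\ell_I&=d\eta-\sqrt2\,n_I\,r(rk-1)\,d\theta, & d\psi_I&=d\theta-\frac{\sqrt2\,n_I}{\mu}\,d\ell_I.
\end{align*}
In each row $d\psi\wedge d\ell=d\theta\wedge d\eta$, so the inverse function theorem applies. Moreover $d\ell_I=d\ell_E-\sqrt2\,r\chi\,d\theta$. Following the chain
\[
(\psi_E,\ell_E)\mapsto(\theta,\ell_E)\mapsto(\theta,\ell_I)\mapsto(\psi_I,\ell_I),
\]
we obtain
\[
N=
\begin{pmatrix}1&-\frac{\sqrt2\,n_I}{\mu}\\[2pt]0&1\end{pmatrix}
\begin{pmatrix}1&0\\[2pt]-\sqrt2\,r\chi&1\end{pmatrix}
\begin{pmatrix}1&\frac{n_E}{\sqrt2\,r\E}\\[2pt]0&1\end{pmatrix},
\]
and this product is \eqref{N}.
\end{proof}

\begin{prop}\label{prop:F}
Near the origin, $F$ is well defined and is conjugate to $JG^{-1}JG$ by a $C^1$ diffeomorphism which fixes the origin.
\end{prop}

\begin{proof}
By Lemma \ref{lem:arcs}, a small exit $x_0$ is followed by a small entrance $y$ and then by a small exit $x_1=F(x_0)$. By time reversal, the outer and inner labels at an exit $x$ are $J\Lambda_E(Jx)$ and $J\Lambda_I(Jx)$. Since the label is conserved along each of the two arcs,
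\[
J\Lambda_E(Jx_0)=\Lambda_E(y),\qquad \Lambda_I(y)=J\Lambda_I(Jx_1).
\]
Put $H=J\Lambda_EJ$. Substituting $\Lambda_I=G\Lambda_E$, we find $GH(x_0)=JGJH(x_1)$, that is, $HFH^{-1}=JG^{-1}JG$.
\end{proof}

\section{Stability of the homothetic fixed point}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:F}, $F$ is $C^1$ and $DF(0)$ is conjugate to $M=JN^{-1}JN$, which has determinant $1$. As $\det N=1$,
\begin{equation}\label{M}
\begin{aligned}
M&=\begin{pmatrix}N_{22}&N_{12}\\N_{21}&N_{11}\end{pmatrix}
\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}\\
&=\begin{pmatrix}N_{11}N_{22}+N_{12}N_{21}&2N_{12}N_{22}\\2N_{11}N_{21}&N_{11}N_{22}+N_{12}N_{21}\end{pmatrix}.
\end{aligned}
\end{equation}
The diagonal entries are equal, so the discriminant of the characteristic polynomial is $4M_{12}M_{21}$. By \eqref{N}, this is
\[
16\,N_{11}N_{22}N_{12}N_{21}=16\,\frac{BD}{\E\mu}\,\frac{\chi C}{\E\mu}=ABCD .
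\]
If it is positive, the eigenvalues are real and distinct with product $1$, and the fixed point is a saddle. If it is negative, they are non-real and conjugate with product $1$, and the fixed point is a centre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Let $t=N_{11}N_{22}=BD/(\E\mu)$. Then $N_{12}N_{21}=t-1$ and $\Delta=16\,t(t-1)$, which gives the first claim. If $\Delta=0$, the eigenvalue is double, so $M$ is either diagonal or conjugate to a nontrivial Jordan block. By \eqref{M} and $\det N=1$, it is diagonal exactly when $N_{12}=N_{21}=0$ or $N_{11}=N_{22}=0$. The first case means $A=C=0$, and then $M$ is the identity. The second cannot occur, because $B=0$ forces $\chi>0$ and hence $D>0$.
\end{proof}

\section{An application: brake orbits in elliptic domains}\label{sec:ellipse}

The idea is to find a radial fall which is refracted into a hyperbola symmetric about the minor axis.

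\begin{proof}[Proof of Theorem \ref{thm:brake}]
\emph{Step 1: a symmetric hyperbola.} For $\theta\in[0,\pi/2]$, let the particle fall from rest along the ray of angle $\theta$, so that its outer label is $(\theta,0)$. Since $V_I>V_E$, it is refracted into $\Omega$. The value $K(\theta)$ of $K_I$ on the resulting inner arc is continuous in $\theta$, and $K(0)=\mu$.

At $\p=ib$ we have $r=k=b$ and $rk-1=-e^2$, so the first condition in \eqref{brakecond} says that $D<0$. Lemma \ref{lem:N}, applied at this point, gives
\[
\arg K(\theta)=\frac\pi2+\frac D\mu\Big(\theta-\frac\pi2\Big)+o\Big(\theta-\frac\pi2\Big).
\]
Thus $\operatorname{Re}K(\theta)<0$ for $\theta$ slightly smaller than $\pi/2$. By continuity, there is $\theta_0\in(0,\pi/2)$ such that $K(\theta_0)=i\sigma$ with $\sigma$ real. Let $z_0$ be the corresponding entrance point. Along the Kepler orbit issuing from $z_0$, with $z=x+iy$, identity \eqref{KI} reads
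\begin{equation}\label{conic}
\sigma y=\mu|z|-\ell^2,\qquad \sigma x=u\ell\,|z|.
\end{equation}

\emph{Step 2: the arc stays in $\Omega$.} The refraction at $z_0$ adds to the radial velocity of the fall a positive multiple of the inward normal, which has the direction of $-(x,y/b^2)$. As $z_0$ is in the open first quadrant and $b<1$, it follows that $u<0$ and $\ell<0$ just after the refraction. Evaluating \eqref{conic} at $z_0$, we get first $\sigma>0$ and then $\ell^2<\mu|z_0|\le\mu$.

By \eqref{conic}, the orbit is a branch of a hyperbola symmetric about the vertical axis. Since $u<0$ at $z_0$, it runs from $z_0$ through the pericentre to the mirror point $-\overline{z_0}$. The pericentre is on the vertical axis, and its distance $q$ from the origin satisfies
\[
2(\E+h)q^2+2\mu q=\ell^2<\mu\le 2b^2n_I^2=2(\E+h)b^2+2\mu b .
\]
Hence $q<b$. By \eqref{conic}, $y$ is an affine function of $|z|$ along the hyperbola, so
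\[
x^2+y^2/b^2=|z|^2+(b^{-2}-1)\,y^2
\]
is a convex function of $|z|$. It is smaller than $1$ at $|z|=q$ and equal to $1$ at $|z|=|z_0|$. It is therefore smaller than $1$ in between, and the arc stays in $\Omega$ until it reaches $-\overline{z_0}$.

\emph{Step 3: conclusion.} The reflection in the vertical axis, combined with time reversal, maps the inner arc to itself. So the particle leaves $\Omega$ radially at $-\overline{z_0}\ne z_0$, comes to rest, and retraces its path. This is a brake orbit of period two, and its image under the reflection in the horizontal axis is a second one. Finally, $n_I\to\infty$ as $h\to\infty$ while $n_E$ is fixed, so \eqref{brakecond} holds for large $h$.
\end{proof}

\begin{rem}
The second condition in \eqref{brakecond} is automatic when $b\geq1/2$, that is, when $e\le\sqrt3/2$. For $\E=2.5$, $\omega=\sqrt2$, $\mu=2$ and $e=0.1$, the first condition becomes $h>109.09\ldots$, in agreement with the bifurcation value found in \cite[\S6.2]{DT}.
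\end{rem}

\begin{rem}
The argument also covers the non-elliptic domains considered in \cite{DT}. Let $\partial\Omega$ be symmetric about both axes and transverse to all rays from the origin. Suppose that it meets each Keplerian hyperbola of energy $\E+h$ at most twice, that $h\ge0$, and that $D<0$ at the point of $\partial\Omega$ on the positive vertical axis. Step 1 applies as before. It gives $\ell\neq0$, since otherwise $K(\theta_0)=\mu e^{i\theta_0}$, and $\sigma\ne0$, since $|K_I|^2=\mu^2+2(\E+h)\ell^2$. The hyperbola \eqref{conic} meets $\partial\Omega$ at $z_0$ and $-\overline{z_0}$, hence nowhere else. This replaces Step 2, and Step 3 is unchanged.
\end{rem}

\end{document}
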